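# Quantum Computing with Atomic Josephson Junction Arrays at the Atom-Loss Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well an array of atomic Josephson junctions can compute in the presence of atom loss. Each well holds $N$ three-level atoms with collision strength $U$ and loss rate $\gamma$ per atom, controlled by fast Raman and tunneling pulses. In the flux qubit proposed for this system, the gates are found numerically and the decoherence rate grows linearly with $N$. We give a qubit with opposite persistent currents whose decoherence rate is independent of $N$, and a universal set of exact gates with durations of order $1/(U\sqrt N)$. Squeezing generated by the same collisions shortens the gates to $N^{-1+o(1)}/U$ and lowers their error to $N^{-2/3+o(1)}$ at fixed $\gamma/U$. We prove that both exponents are optimal for a register without error correction, whatever the encoding. The lower bound on the error refers to first order in $\gamma$.

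## I. Introduction

Condensates coupled by lasers or by tunneling are atomic counterparts of Josephson circuits. Tian and Zoller [1] used this analogy to propose a quantum computer in which three internal states of a small condensate form a flux qubit. Related qubits have since been studied in ring traps [2,3], and other encodings use spin coherent states [4] or excitations drawn from a condensate [5]. In the flux qubit every additional atom adds decoherence. This raises the question of how much a collisional gate can gain from having many atoms.

Several lines of work bear on this question. Collisional gates between single atoms [6] have a loss error of order $\gamma/U$. In optics, a strong coherent field enhances a Kerr nonlinearity by its amplitude [7–9], which corresponds to an error proportional to $N^{-1/2}$. Squeezing enhances it further [10–12].

Closest to our construction is the cubic phase gate of Yanagimoto *et al.* [10]. Their scaling argument and numerics give an error that also reads $N^{-2/3}$, if $N$ is the squared displacement. However, Refs. [10,12] take the squeezers to be external and lossless, and then $N$ sets no limit on the error [12]. In a condensate the squeezing must come from the collisions, so it takes time and suffers loss.

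For spins with all-to-all interactions, Yin [13] obtained an exact gate in time $N^{-1/2}$, and gates in time nearly $1/N$ using multi-body terms. Shou *et al.* [14] obtained GHZ encoding in time $O(\log N/N)$ with two-body terms. Speed alone does not settle our question. We will see that turning a condensate into a macroscopic superposition costs an error at least of order $\gamma/U$, however quickly it is done.

In this paper we construct universal gates from the Hamiltonian of Ref. [1], with the loss included throughout, and we prove a matching lower bound. We know of no earlier lower bound of this kind. The exponent has a simple origin. Squeezing to $n$ excitations exposes $n$ atoms for a time of about $1/(NU)$. The cubic part of the collisions then has strength $U\sqrt N\,n^{3/2}$. The two costs, $\gamma n/(NU)$ and $\gamma/(U\sqrt{Nn})$, are equal at $n=N^{1/3}$.

Section II reviews the flux qubit and defines the gate error. Section III introduces our qubit and Sec. IV its gates. Decoherence is analyzed in Sec. V, and the lower bound is proved in Sec. VI. Section VII concludes.

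## II. The Atomic Flux Qubit

### A. The Circuit of the Qubit

The model of Ref. [1] has $L$ wells, each with three modes $a_{j\alpha}$ and initially $N$ atoms. With $\hbar=1$,

$$
H=U\sum_{j,\alpha}a_{j\alpha}^{\dagger2}a_{j\alpha}^2+h(t). \tag{1}
$$

The one-body term $h(t)$ contains Raman couplings within each well and tunneling between neighboring wells. The qubit of Ref. [1] consists of the two lowest states of a well in the Josephson regime. For $N=15$, optimized pulse sequences give gates of about 2 ms, with a two-bit fidelity above 99%.

### B. Decoherence

Atom loss is described by

$$
\dot\varrho=-i[H,\varrho]+\gamma\sum_a\left(a\varrho a^\dagger-\tfrac12\{a^\dagger a,\varrho\}\right), \tag{2}
$$

where the sum runs over all modes. In the notation of Ref. [1], $\gamma=2\gamma_0$. The decoherence rate found there is $4\gamma_0$ at $N=15$ and grows linearly with $N$.

As in Ref. [1], the register is passive. There is one encoding of the qubits for each set of atom numbers, and no error correction is applied.

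Let the input $\Psi(0)$ be maximally entangled with a reference system, and let $\Psi(t)=W(t,0)\Psi(0)$ be its lossless evolution during a gate of duration $T$. Let $\Phi$ be the ideal output, and $\Phi_j$ the ideal output encoded with one atom missing from well $j$. We define the coherent error and the *exposure* by

$$
\epsilon_0=1-|\langle\Phi|\Psi(T)\rangle|^2,\qquad
\tau=\int_0^T\!dt\,\Big[LN-\sum_{j,a}|\langle\Phi_j|W(T,t)\,a|\Psi(t)\rangle|^2\Big]. \tag{3}
$$

Expanding Eq. (2) in the number of lost atoms gives the gate infidelity

$$
\epsilon=(1-\gamma LNT)\,\epsilon_0+\gamma\tau+O\big((\gamma LNT)^2\big).
$$

Thus $1/(\gamma\tau)$ plays the role of the ratio between decoherence time and gate time. Below, constants denoted by $C$ or implied by $O(\cdot)$ may depend on $L$ and on a fixed parameter $\eta$, but not on $N$.

## III. The Qubit with Fast Josephson Couplings

### A. The Physical System and the Hamiltonian

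We take the Josephson couplings to be much faster than $NU$, as in the Rabi regime that Ref. [1] uses for readout. Individually addressed Raman pulses generate $su(3)$ in each well. Their commutators with the tunneling term give all couplings between neighboring wells, so every unitary rotation of the modes is available.

If we rotate the modes, wait, and rotate back, the collisions act in a rotated basis, which we call a *frame*. By the Lie–Trotter formula, rapid cycling through several frames produces the average of their Hamiltonians. We work in this limit. The loss term in Eq. (2) is the same in every frame. Similar averaging is used for spin squeezing in Ref. [15].

An idle well is cycled through the four mutually unbiased bases of $\mathbb C^3$. Their twelve vectors obey $\sum_u|uu\rangle\langle uu|=2P_{\rm sym}$ [16]. The averaged collision energy is therefore $UN_j(N_j-1)/2$, where $N_j$ is the atom number of the well. This gives only a phase.

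### B. Effective Two Level System

With three equal Raman couplings $\Omega>0$, the lowest one-atom modes $p_\pm$ are degenerate and carry loop currents $\pm\Omega/\sqrt3$. We set $c=(p_++p_-)/\sqrt2$ and $b=(p_+-p_-)/\sqrt2$, and call the third mode $d$. The qubit states are

$$
|0\rangle\propto c^{\dagger N_j}|{\rm vac}\rangle,\qquad |1\rangle\propto b^\dagger c^{\dagger(N_j-1)}|{\rm vac}\rangle . \tag{4}
$$

The current operator is $(\Omega/\sqrt3)(b^\dagger c+c^\dagger b)$. Hence the stationary states $(|0\rangle\pm|1\rangle)/\sqrt2$ carry the collective currents $\pm\Omega\sqrt{N/3}$.

States of the form (4) are familiar from Rydberg ensembles [17]. They are also the states through which the flux qubit is prepared and measured in Ref. [1]. Those procedures apply here without the adiabatic ramp.

We write $n_j=b_j^\dagger b_j+d_j^\dagger d_j$ and $n=\sum_jn_j$ for the numbers of excitations. The numbers of lost atoms are $k_j=N-N_j$ and $k=\sum_jk_j$.

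Each averaged Hamiltonian below conserves every $N_j$ and has a diagonal part that is quadratic in the occupation numbers. In that part we substitute $c_j^\dagger c_j=N-k_j-n_j$. Terms that contain only $N$ and the $k_j$ give phases. Terms of the form $NUb_j^\dagger b_j$ and $NUd_j^\dagger d_j$ are canceled by Raman detunings. We denote the rest by $U\Delta$. Here $\Delta$ is a polynomial of degree two in the excitation numbers and the $k_j$, with coefficients independent of $N$.

## IV. Gate Operations

### A. One-bit Gate

A detuning pulse on $b$ gives any $z$ rotation. For $x$ rotations we use the frame

$$
A_l=\frac{c}{\sqrt3}+\beta_l b+\beta'_l d,\qquad \beta=\frac{(2,-1,-1)}{\sqrt6},\quad \beta'=\frac{(0,1,-1)}{\sqrt2}.
$$

Averaging over $d\to i^sd$, $s=0,\dots,3$, keeps $d$ empty. The remaining off-diagonal terms of $\sum_lA_l^{\dagger2}A_l^2$ and their coefficients are

$$
b^{\dagger2}bc:\ \tfrac{2}{\sqrt3}\sum_l\beta_l^3=\tfrac{\sqrt2}{3},\qquad
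b^\dagger c^\dagger c^2:\ \tfrac{2}{3\sqrt3}\sum_l\beta_l=0,\qquad
b^{\dagger2}c^2:\ \tfrac13 ,
$$

together with their conjugates. A further average over $b\to e^{\pm i\pi/4}b$ removes the last term and divides the first by $\sqrt2$. Adding a Raman coupling between $b$ and $c$, we obtain

$$
H_1=\frac U3\left[b^\dagger(b^\dagger b-\nu)\,c+{\rm h.c.}\right]+U\Delta , \tag{5}
$$

where $\nu$ is adjustable.

At $\nu=1$ the transition out of the qubit space vanishes for every atom number. A detuning cancels $\Delta$ on the two qubit states at $k=0$. Then $H_1=-(U\sqrt N/3)\sigma_x$ exactly. This is a number-conserving version of the photon blockade of Refs. [8,9], and the $\pm\pi/4$ average is taken from Ref. [9].

### B. Two-bit Gate

For neighboring wells 1 and 2, we mix the modes $(b_1,b_2,d_1,c_2)$ with the matrix $\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes2}$. We then average over all phase factors $i^s$ on these four modes that leave $d_1^\dagger c_2^\dagger b_1b_2$ invariant. Only this term, its conjugate and the diagonal terms survive. Each of the four rotated modes contributes $4/16$ to its coefficient, so

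$$
H_2=U\left(d_1^\dagger c_2^\dagger b_1b_2+{\rm h.c.}\right)+U\Delta . \tag{6}
$$

The four mixed modes contribute $\frac12\mathcal N(\mathcal N-1)-\frac14\sum_a a^{\dagger2}a^2$ to the diagonal part, where $\mathcal N$ is their total occupation. Since $d_2$ is empty, $\mathcal N=N_2+n_1$. Hence $\Delta$ has no term that couples the excitations of the two wells.

The coupling in Eq. (6) annihilates $|00\rangle$, $|01\rangle$ and $|10\rangle$. It connects $|11\rangle$ to the single state with one excitation in $d_1$, with matrix element $U\sqrt{N_2}$. Detunings of $b_1$, $b_2$ and $d_1$ cancel $\Delta$ on these five states at $k=0$. One full Rabi cycle then changes the sign of $|11\rangle$ alone, as in coherent photon conversion [7].

**Result 1.** *For every $N$, Eqs. (5) and (6) give arbitrary one-bit rotations and the controlled-$Z$ gate with $\epsilon_0=0$, and*

$$
T_{\rm NOT}=\frac{3\pi}{2U\sqrt N},\qquad T_{CZ}=\frac{\pi}{U\sqrt N}.
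$$

For $N=15$, reading the 550 Hz of Ref. [1] as $U/2\pi$, these times are 0.35 ms and 0.23 ms. For comparison, two atoms in one mode need the time $\pi/2U$ to acquire a phase $\pi$.

### C. Amplified Gates

Let $e$ be any excited mode of well $j$. The frame $(c_j\pm e)/\sqrt2$, with a suitable phase on $e$, gives

$$
H_S=\frac U2\left(iz\,e^{\dagger2}c_j^2+{\rm h.c.}\right)+U\Delta,\qquad |z|=1. \tag{7}
$$

We first design the gate in the Bogoliubov approximation, in which $c_j\to\sqrt N$ and $\Delta$ is dropped. The errors of this approximation are bounded in Sec. V B. In a time $r/(NU)$, Eq. (7) then produces a squeezing operation $S$ with

$$
S^\dagger eS=e\cosh r+z\,e^\dagger\sinh r .
$$

Replacing $z$ by $-z$ undoes it. We choose $\lambda\equiv\exp(r)=N^{1/6}$.

Equations (5) and (6) become $(U\sqrt N/3)\,G_1(\nu)$ and $U\sqrt N\,G_2$, with

$$
G_1(\nu)=b^\dagger(b^\dagger b-\nu)+{\rm h.c.},\qquad G_2=d_1^\dagger b_1b_2+{\rm h.c.}
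$$

Their signs can be reversed by $c\to-c$. Following the idea of Hamiltonian amplification [11], we average them over directions of squeezing.

For $G_2$ we squeeze $b_1$, $b_2$ and $d_1$ with independent signs $z=\pm1$. The average of $S^\dagger G_2S$ over the eight choices is $\cosh^3\!r\,G_2$.

For $G_1$ we take $z=1,i,-1,-i$. Since $bb^{\dagger2}+b^\dagger bb^\dagger=2b^{\dagger2}b+3b^\dagger$, the average of $S^\dagger b^\dagger(b^\dagger b-\nu)S$ is

$$
\cosh r\left[(1+3\sinh^2r)\,b^{\dagger2}b+(3\sinh^2r-\nu)\,b^\dagger\right].
$$

With $\nu=1+6\sinh^2r$, the average of $S^\dagger G_1(\nu)S$ is therefore $\cosh r\,(1+3\sinh^2r)\,G_1(1)$.

In both cases the gain is at least $\lambda^3/8$. The desired generator $G$, which is $G_1(1)$ or $G_2$, can thus be written as

$$
G=\sum_{s=1}^qB_s,\qquad q\le8 .
$$

Each $B_s$ is a squeezed generator divided by $q$ times the gain. It is a cubic polynomial with coefficients of order one. To apply $e^{-ixB_s}$ we squeeze, run $H_1$ or $H_2$ for a time $O(|x|/(U\sqrt N\lambda^3))=O(|x|/NU)$, and unsqueeze.

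For every order $p$ there is a finite list of real numbers $x_l$ and indices $s_l$ such that $\prod_le^{-iyx_lB_{s_l}}$ and $e^{-iyG}$ agree, as formal series, through order $y^p$ [18]. To produce $e^{-i\theta G}$ with $|\theta|\le\pi$, we repeat this product $M$ times with $y=\theta/M$. We take $M=\lceil N^{\eta/6}\rceil$ and $p=\lceil2/\eta\rceil$.

Any unitary on $L$ qubits is a product of a bounded number of the gates above [19]. Its total duration is therefore

$$
T=O\!\left(\frac{M\ln N}{NU}\right). \tag{8}
$$

## V. Decoherence

Because the $N_j$ are conserved and all atoms decay at the same rate, the times and wells of the losses are independent of the qubit state. Given a loss in well $j$, the Kraus operators are $c_j$, $b_j$ and $d_j$, each divided by $\sqrt{N_j}$. Equation (3) then says that $\tau$ is $LNT$ times the mean infidelity conditioned on one loss.

### A. Idle Qubits and Exact Gates

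Removing $k$ atoms from an idle well removes the excitation with probability $k/N$. Otherwise it multiplies the amplitude of $|1\rangle$ by $\sqrt{1-k/N}$. This is amplitude damping with mean probability $1-e^{-\gamma t}$, for every $N$.

During the gates of Result 1 there are at most $L$ excitations. A loss hits one of them with probability $O(1/N)$, and otherwise changes the state by $O(1/N)$. After the loss the same subspaces remain invariant, and the Hamiltonian on them changes by $O(U)$. The output thus changes by $O(UT)=O(N^{-1/2})$. The conditional infidelity is $O(1/N)$, and so $\tau=O(1/(U\sqrt N))$.

### B. Amplified Gates

**Result 2.** *Fix $L$ and $0<\eta<1$. Every unitary on $L$ qubits can be performed with*

$$
T=O\!\left(\frac{N^{-1+\eta}}U\right),\qquad
\tau=O\!\left(\frac{N^{-2/3+\eta}}U\right),\qquad
\epsilon=O\!\left((1+\gamma/U)^3N^{-2/3+\eta}\right).
$$

*The bound on $\epsilon$ includes the coherent error and all orders in $\gamma$.*

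To prove this, we identify each atom-number sector with the subspace $n_j\le N_j$ of the Fock space of the excited modes. There,

$$
c_j^\dagger e=\sqrt N\,\big[(N_j-n_j)_+/N\big]^{1/2}e .
$$

The square-root factor differs from 1 by at most $(n+k)/N$. This formula extends Eqs. (5)–(7) to self-adjoint operators on the whole Fock space, which leave the physical subspace invariant.

*A reference path.* We compare the true state with a path $\chi(t)$. Each of the $M$ steps starts from the corresponding ideal state $e^{-i\theta'G}\Psi_{\rm in}$, which has at most $L$ excitations. Within a step, $\chi$ follows the Bogoliubov sequence, with each $e^{-ixB_s}$ replaced by its Taylor polynomial of degree $p$.

At all times $\chi=S\chi'$, where $\chi'$ has bounded norm and a bounded number of excitations, and $S$ squeezes each mode by at most $\lambda$. Since $S^\dagger(n+1)S$ is a quadratic polynomial with coefficients $O(\lambda^2)$,

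$$
\|(n+1)^s\chi\|=O(\lambda^{2s}),\qquad s=\tfrac12,1,\tfrac32,\dots \tag{9}
$$

The path fails to solve the true Schrödinger equation for two reasons.

First, the Taylor polynomials leave an integrated defect $O(M^{-p-1})$ in each step. The jump to the next ideal state is of the same order, by the product formula. The total is $O(M^{-p})=O(N^{-1/3})$.

Second, the true Hamiltonian differs from the Bogoliubov one. By Eq. (9), the term $U\Delta$ and the square roots in Eq. (7) act on $\chi$ with norm $O((1+k)U\lambda^4)$. The square roots in Eqs. (5) and (6) contribute $O((1+k)U\lambda^5/\sqrt N)$, which is smaller. Here we used $\nu=O(\lambda^2)$.

By Eq. (8), the integrated defect is therefore $O((1+k)\delta)$, where

$$
\delta=MN^{-1/3}\ln N .
$$

*Losses.* Fix a history with $k\le N/2$ losses. Keeping only the condensate Kraus operator at each loss can only underestimate the fidelity. This operator is the contraction $[(1-n_j/N_j)_+]^{1/2}$, and it changes $\chi$ by $O(\lambda^2/N)$.

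Let $\psi(t)$ be the resulting unnormalized state. Duhamel's formula gives, up to a phase,

$$
\|\psi(t)-\chi(t)\|\le C(1+k)\delta .
$$

Each loss lowers $\|\psi\|^2$ by

$$
\langle\psi|n_j/N_j|\psi\rangle\le2\|\psi-\chi\|^2+O(\lambda^2/N)\le C(1+k)^2\delta^2,
$$

because $\lambda^2/N\le\delta^2$. The conditional infidelity is at most $1-\|\psi(T)\|^2$ plus the squared component of $\psi(T)$ orthogonal to the target. It is therefore at most

$$
C(1+k)^3\delta^2 . \tag{10}
$$

For $k>N/2$ this bound is trivial.

The cases $k=0$ and $k=1$ give $\epsilon_0=O(\delta^2)$ and $\tau=O(NT\delta^2)$. The number of losses is binomial with mean at most $\gamma LNT$, so averaging Eq. (10) gives $\epsilon=O((1+\gamma NT)^3\delta^2)$. Result 2 follows from Eq. (8) and $M^5\ln^5N=O(N^\eta)$.

## VI. The Limit for Any Encoding

### A. Statement of the Bound

We now enlarge the class of schemes. The $m=3L$ modes are divided into groups, each holding at least $N$ of the $LN$ atoms. The Hamiltonian has an arbitrary one-body part and an arbitrary piecewise continuous two-body part with coefficients $O(U)$. It conserves the atom number $N_j$ of each group.

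The encoding of the $K=2^L$ logical states is arbitrary and need not be a product over wells. The index $j$ in Eq. (3) now labels the groups. Taking the wells as groups covers Sec. IV. Taking a single group allows unrestricted tunneling, with one encoding for each total atom number.

**Result 3.** *For every $0<\eta<1$ there is an $L_0$ with the following property. Fix $L\ge L_0$, and choose any grouping and encoding for each $N$. For all $L$-qubit gates outside a set whose Haar measure vanishes as $N\to\infty$, every implementation with $\epsilon_0\le N^{-\eta}$ has*

$$
T>\frac{N^{-1-\eta}}U\qquad\text{and}\qquad\tau>\frac{N^{-2/3-\eta}}U .
$$

Results 2 and 3 together determine both exponents. For the proof, we call a set of gates *small* if, modulo phases, it is covered by $N^{P(L)}$ balls of radius $O(N^{-\eta/4})$ for large $N$. Here $P$ is a polynomial that depends only on $\eta$. A small set has Haar measure

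$$
O\!\left(N^{P(L)-\eta(4^L-1)/4}\right),
$$

which tends to zero once $L$ is large enough. It suffices to show that the gates violating either inequality form a small set. Counting arguments of this type are standard for circuits and Hamiltonians [20].

We work in the interaction picture of the one-body part. The Hamiltonian is then a two-body operator $V(t)$ with coefficients $O(U)$, followed by one final rotation of the modes.

### B. Fast Gates

Suppose that $UT\le2N^{-1-\eta}$. Let $W_s(t)$ be the propagator of $sV(t)$ for $0\le s\le1$. Then

$$
\partial_sW_s(T)=-iW_s(T)F(s),\qquad F(s)=\int_0^Tdt\,W_s^\dagger(t)V(t)W_s(t).
$$

We iterate the identity

$$
W_s^\dagger(t)\,Q\,W_s(t)=Q+is\int_0^tdt'\,W_s^\dagger(t')[V(t'),Q]W_s(t')
$$

$\ell=\lceil2/\eta\rceil$ times. Each commutator with $V$ raises the body number by at most one, and an $i$-body monomial has norm $O(N^i)$. Hence

$$
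F(s)=\sum_{i<\ell}s^iF_i+O\!\left(N(NUT)^{\ell+1}\right).
$$

The remainder is $O(1/N)$ in norm. Each $F_i$ is at most $(\ell+1)$-body and has bounded coefficients.

We round these coefficients, and the entries of the final rotation, to multiples of $N^{-\ell-2}$. Two protocols with the same rounded data have propagators within $O(1/N)$ of each other. Their target gates therefore agree within $O(N^{-\eta/2})$, up to a phase. The number of coefficients is a polynomial in $m$ of degree $2\ell+2$, so the fast gates form a small set.

### C. Depletion of the Condensate

Let $\rho_j(t)$ be the one-body density matrix of group $j$ in the state $\Psi(t)$. The depletion is

$$
D(t)=\sum_j\left[N_j-\lambda_{\max}(\rho_j)\right].
$$

For a unit vector $\xi$, put $w_a=\langle\xi|a|\Psi\rangle$, with $a$ in group $j$. The Cauchy–Schwarz inequality gives

$$
|w|^2=\langle\xi|\sum_aw_a^*a|\Psi\rangle\le|w|\sqrt{\lambda_{\max}(\rho_j)} .
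$$

Applying this to Eq. (3), with $\xi=W^\dagger(T,t)\Phi_j$, we find

$$
\tau\ge\int_0^TD\,dt . \tag{11}
$$

Let $c_j(t)$ be the most occupied natural orbital of group $j$. Let $b_\beta(t)$ be the remaining modes, and $n$ their total occupation. Then $D=\langle n\rangle$ and $\langle c_j^\dagger b_\beta\rangle=0$.

Only one atomic state has $n=0$, whereas the atoms are maximally mixed over $K$ states. Thus $D\ge1-1/K\ge1/2$, and $T\le2\tau$.

Suppose first that $D<N/4$. The largest eigenvalues are then isolated, and the modes can be chosen continuous and piecewise differentiable. With parallel transport, their motion adds only terms $b_\beta^\dagger c_j+{\rm h.c.}$ to the Hamiltonian.

We sort the monomials of $V$ by their number of $b$ and $b^\dagger$ factors. By number conservation, those with none are products of condensate occupations. Those with one have the form $b_\beta^\dagger(c_i^\dagger c_i)c_j$ or its conjugate. Substituting $c_i^\dagger c_i=N_i-n_i$ gives, up to a scalar,

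$$
H=\sum_\beta\left(f_\beta b_\beta^\dagger c_{j(\beta)}+{\rm h.c.}\right)+\sum_j\omega_jn_j+V'. \tag{12}
$$

Here $\omega_j=O(NU)$. Every monomial of the two-body operator $V'$ has a coefficient $O(U)$ and at least two $b$ or $b^\dagger$ factors.

Any conserving two-body monomial with $q\ge1$ such factors has expectation value $O(ND)$. For $q\ge2$, its size on states with $n$ excitations is $O(N^{2-q/2}(n+1)^{q/2})=O(N(n+1))$. The case $q=1$ reduces to $q=3$ by the substitution above and $\langle b_\beta^\dagger c_j\rangle=0$.

We use this estimate twice. First, the condition $d\langle c_j^\dagger b_\beta\rangle/dt=0$ reads

$$
\sum_{\beta'}f_{\beta'}\left(\langle c_j^\dagger c_j\rangle\delta_{\beta\beta'}-\langle b_{\beta'}^\dagger b_\beta\rangle\right)=\langle[V',c_j^\dagger b_\beta]\rangle=O(UND).
$$

The matrix on the left is at least $N/2$, so

$$
|f|=O(UD). \tag{13}
$$

Second, $\dot D=i\langle[V',n]\rangle=O(NUD)$. This bound also holds when $D\ge N/4$, because $\|\dot\rho_j\|=O(UN^2)$ always. Together with Eq. (11), it gives

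$$
|D(t)-D(0)|\le CNU\tau . \tag{14}
$$

In particular, raising the depletion by an amount of order $N$ requires an exposure at least of order $1/U$, as claimed in Sec. I.

### D. Gates with Small Exposure

Set $\kappa=UN^{2/3}$ and suppose that $\kappa\tau\le N^{-\eta}$. The initial depletion $D(0)$ depends only on the encoding.

If $D(0)\ge N^{1/3}$, Eq. (14) gives $D\ge N^{1/3}/2$ throughout the gate. Equation (11) then gives $UT\le2N^{-1-\eta}$, and Sec. VI B applies.

If $D(0)<N^{1/3}$, then $D\le2N^{1/3}$ throughout. We show that the gate is nearly Gaussian. The usual comparison with Bogoliubov dynamics [21] would need higher moments of $n$, which we do not control. We avoid them by damping the comparison state.

Let $H_B$ consist of $\sum_j\omega_jn_j$ and the terms of $V'$ with exactly two $b$ or $b^\dagger$ factors, with $c_j\to\sqrt{N_j}$. It is quadratic, with coefficients $O(NU)$. On the Fock space of the $b_\beta$, together with the reference system, we define

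$$
\dot\varphi=(-iH_B-\kappa n)\varphi,\qquad\varphi(0)=\Psi(0). \tag{15}
$$

The propagator of Eq. (15) is a Gaussian contraction [22], of the form

$$
\Gamma=\zeta\,e^{b^\dagger\cdot Xb^\dagger}\Lambda(Y)\,e^{b\cdot Zb}. \tag{16}
$$

Here $\zeta$ is a number, $X$, $Y$ and $Z$ are matrices, and $\Lambda(Y)$ applies $Y$ to every excitation. Indeed, inserting this form gives a Riccati equation for $X$, followed by linear equations for $\zeta$, $Y$ and $Z$. The solution cannot leave the domain where $e^{b^\dagger\cdot Xb^\dagger}|{\rm vac}\rangle$ is normalizable, because the norm does not increase. In particular, $\varphi$ has finite moments of all orders.

Writing $\langle\cdot\rangle_\varphi$ for unnormalized expectation values, we have

$$
\frac{d}{dt}\|\varphi\|^2=-2\kappa\langle n\rangle_\varphi,\qquad
\frac{d}{dt}\langle n\rangle_\varphi\le CNU\langle n+1\rangle_\varphi-2\kappa\langle n^2\rangle_\varphi .
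$$

We integrate these relations and use $T\le2/\kappa$ and $NU/\kappa=N^{1/3}$. This gives

$$
\int_0^T\langle n\rangle_\varphi\,dt\le\frac1{2\kappa},\qquad
\int_0^T\|(n+1)\varphi\|^2dt\le\frac{CN^{1/3}}\kappa . \tag{17}
$$

Apart from the $f$ term, $H-H_B$ consists of cubic terms, quartic terms and corrections to $c_j\to\sqrt{N_j}$. On physical states with $n$ excitations, the cubic terms have size $O(U\sqrt N(n+1)^{3/2})$. The other two have size $O(U(n+1)^2)$, which obeys the same bound since $n\le LN$. Each term changes $n$ by at most two.

We let one power of $n+1$ act on $\varphi$ and the remaining half power on $\Psi$. Treating the $f$ term with Eq. (13), we find

$$
\left|\frac d{dt}\langle\varphi|\Psi\rangle\right|\le CU\sqrt{ND}\,\|(n+1)\varphi\|+CU\sqrt N\,D^{3/2}+\kappa\sqrt{D\langle n\rangle_\varphi}.
$$

We integrate using the Cauchy–Schwarz inequality and Eqs. (11) and (17). Since $U\sqrt N\,N^{1/6}=\kappa$, the three terms contribute $O(\sqrt{\kappa\tau})$, $O(\kappa\tau)$ and $O(\sqrt{\kappa\tau})$. As $\|\varphi\|\le1$,

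$$
\|\varphi(T)-\Psi(T)\|^2\le2-2\,{\rm Re}\langle\varphi(T)|\Psi(T)\rangle=O(N^{-\eta/2}).
$$

Let $E$ be the encoding, $\Pi$ the projector onto $n_j\le N_j$, and $R$ the rotation from the final moving modes to the laboratory modes. The input is maximally entangled and $\epsilon_0\le N^{-\eta}$. Up to a phase, the target gate therefore lies within $O(N^{-\eta/4})$ of the $K\times K$ matrix

$$
E^\dagger\Lambda(R)\,\Pi\,\Gamma E . \tag{18}
$$

The entries of this matrix are polynomials of degree at most $3LN+1$ in $v\le8m^2+2$ real variables, the components of $\zeta,X,Y,Z,R$. The polynomials depend only on the encoding.

We now use the following theorem [23]: $s$ real polynomials of degree at most $g$ in $v$ variables, with $s\ge v\ge2$, realize at most $(50gs/v)^v$ sign patterns. We apply it to the real and imaginary parts of the entries of Eq. (18), each shifted by every multiple of $N^{-\eta/4}$ in $[-2,2]$. Then $s=O(N^{\eta/4})$.

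The matrices (18) that come from protocols are contractions, and each sign pattern confines such a matrix to a cube of side $N^{-\eta/4}$. For large $N$ there are at most $N^{2v}$ patterns. The gates of small exposure thus form a small set, which completes the proof of Result 3.

### E. Macroscopic Currents

The scheme of Ref. [1] combines tunneling with one encoding per set of well occupations, so it is not literally in the class above. Schemes of that type obey a stronger bound when their currents are macroscopic.

Let $\rho$ be the full one-body density matrix. The matrix $w_{ja}=\langle\Phi_j|W(T,t)a|\Psi(t)\rangle$ has rank at most $L$, and $w^\dagger w\le\rho$ by Bessel's inequality. Hence $\tau\ge\int D_L\,dt$, where $D_L$ is the weight of $\rho$ outside its $L$ largest eigenvalues.

If the two qubit states are distinct condensates, $D_L(0)$ is of order $N$. Since $\|\dot\rho\|=O(UN^2)$, it remains so for a time of order $1/(NU)$. Section VI B does not use conservation of the $N_j$. For $L\ge L_0$, almost all gates with $\epsilon_0\le N^{-\eta}$ therefore have $\tau\ge N^{-\eta}/(CU)$. With such qubits the loss error cannot fall as any power of $N$.

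## VII. Conclusions

We have shown that the atoms of a Josephson junction array can be used to reduce the gate error. A qubit with currents of order $\sqrt N$ decays at the single-atom rate and has exact gates of duration $O(1/(U\sqrt N))$. Collisional squeezing lowers the error to $N^{-2/3+o(1)}$ in a time $N^{-1+o(1)}/U$. For a passive register, no encoding improves either exponent.

These statements hold within the three-mode model with fast pulses and one-body loss. The model requires $NU$ to lie well below the trap frequencies. This is not satisfied for the longitudinal frequency quoted in Ref. [1], so our numerical comparison holds within the model only. Three-body loss and light scattering will also limit $N$ in an experiment. For tens of atoms the exact gates are the relevant ones, since the gain from squeezing is asymptotic. If $NU$ is held fixed instead of $U$, Result 3 shows that the loss error must grow at least as $N^{1/3-o(1)}$.

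The lower bound concerns first order in $\gamma$ and a fixed but sufficiently large number of qubits. It does not cover error correction. Apart from Sec. VI E, it also does not cover decoders that use atom numbers which the gate fails to conserve. Extending it to these decoders, and to a single two-bit gate, remains open.

## References

[1] L. Tian and P. Zoller, *Quantum computing with atomic Josephson junction arrays*, arXiv:quant-ph/0306085.

[2] D. W. Hallwood, T. Ernst, and J. Brand, Phys. Rev. A **82**, 063623 (2010).

[3] L. Amico *et al.*, Sci. Rep. **4**, 4298 (2014).

[4] T. Byrnes, K. Wen, and Y. Yamamoto, arXiv:1103.5512.

[5] E. Haber, Z. Chen, and N. P. Bigelow, arXiv:2211.09252.

[6] D. Jaksch, H.-J. Briegel, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. **82**, 1975 (1999).

[7] N. K. Langford *et al.*, Nature **478**, 360 (2011).

[8] A. Lingenfelter, D. Roberts, and A. A. Clerk, Sci. Adv. **7**, eabj1916 (2021).

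[9] M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk, and L. Jiang, arXiv:2312.15783.

[10] R. Yanagimoto, T. Onodera, E. Ng, L. G. Wright, P. L. McMahon, and H. Mabuchi, arXiv:1912.11408.

[11] C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, Quantum **4**, 271 (2020).

[12] A. Tiwari, D. Burgarth, L. Fan, S. Guha, and C. Arenz, arXiv:2412.02909; A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.

[13] C. Yin, arXiv:2509.25345.

[14] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.

[15] Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. **107**, 013601 (2011).

[16] A. Klappenecker and M. Rötteler, arXiv:quant-ph/0502031.

[17] M. D. Lukin *et al.*, Phys. Rev. Lett. **87**, 037901 (2001).

[18] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[19] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[20] D. Poulin, A. Qarry, R. Somma, and F. Verstraete, Phys. Rev. Lett. **106**, 170501 (2011).

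[21] M. Lewin, P. T. Nam, and B. Schlein, Amer. J. Math. **137**, 1613 (2015).

[22] R. Howe, *The oscillator semigroup*, Proc. Sympos. Pure Math. **48**, 61 (1988).

[23] J. Matoušek, *Lectures on Discrete Geometry* (Springer, 2002), Theorem 6.2.1.
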